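\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\zz}{\mathbb Z}
\newcommand{\cc}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\ff}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\CH}{\op{CH}}
\newcommand{\Ch}{\op{Ch}}
\newcommand{\DM}{\op{DM}}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\tr}{\op{tr}}
\newcommand{\cf}{\op{cf}}
\newcommand{\res}{\op{res}}
\newcommand{\pr}{\op{pr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
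\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On isotropic and numerical equivalence\\ over the complex numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Vishik, numerically trivial cycles with $\ff_p$-coefficients over a flexible field come from anisotropic varieties. Over $\cc$ there are no such varieties. We show that the theorem nevertheless holds over $\cc$, for all primes and in all dimensions, once anisotropic varieties are replaced by numerically trivial geometric motives. More generally, every morphism of geometric motives killed by the isotropic realisation factors through an object killed by it. So the localisation of the Voevodsky category of $\cc$ at the isotropic point of its Balmer spectrum maps faithfully to the isotropic motivic category, and its Chow motives are the numerical ones.
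\end{abstract}

\section{Introduction}

A commutative ring is studied through its local rings, and a tensor triangulated category through its localisations at the points of its Balmer spectrum \cite{Bal}. For the category $\DM_{gm}(k;\ff_p)$ of Voevodsky motives, the main source of points is the family of \emph{isotropic realisations} of A.~Vishik \cite{Iso}, which develop an idea of T.~Bachmann. One passes from $k$ to its \emph{flexible closure} $\wt k=k(t_1,t_2,\ldots)$ and annihilates the motives of \emph{anisotropic} varieties, those having only closed points of degree divisible by $p$. This gives a functor
$$
\psi:\DM_{gm}(k;\ff_p)\to\DM_{gm}(\wt k/\wt k;\ff_p).
$$

Vishik conjectured that, over a flexible field, the cycles coming from anisotropic varieties are precisely the numerically trivial ones. He proved this in small dimensions in \cite{Iso}, for primes which are large compared to the dimension in \cite{IN}, and in general in \cite{INM}. It follows that the kernel $\fa$ of $\psi$ is a point of the spectrum. Later work treats the stable homotopy category \cite{DV}, $p$-primary coefficients \cite{VP}, and isotropic Artin--Tate motives \cite{Sp}. For $p=2$, the point $\fa$ is closed \cite{VS}.

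If $k$ is itself flexible, then $\fa$ is generated by anisotropic varieties, and Vishik's theorem computes the morphisms between Chow motives in the local category $\DM_{gm}(k;\ff_p)/\fa$. For other fields it gives the point $\fa$, but not the local category. Indeed, the objects responsible for the vanishing of a cycle are defined only over $\wt k$, and the Verdier quotient by $\fa$ kills only those morphisms which factor through an object of $\fa$. So the form of the conjecture which makes sense over every field is the following.

\begin{question}\label{quest}
Does every numerically trivial cycle over $k$ factor through an object of $\fa$?
\end{question}

The extreme case is that of an algebraically closed field. There every non-empty variety has a rational point, so killing anisotropic varieties changes nothing. At the same time, Chow groups modulo $p$ of complex varieties can be infinite \cite{To}, while their numerical quotients are finite.

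The aim of this article is to answer Question~\ref{quest} positively for $\cc$, and for every algebraically closed field of characteristic zero and infinite transcendence degree. We prove the same statement for all morphisms of geometric motives killed by $\psi$; see Theorem~\ref{main}. Thus the local category at $\fa$ maps faithfully to the isotropic one. It has numerical motives as the heart of its weight structure, and every point of the spectrum specialising to $\fa$ comes from the isotropic category; see Corollary~\ref{local}.

The proofs in \cite{Iso,IN,INM} end with a generic complete intersection, whose cycles are known as long as one stays over the function field of the linear system. This control is lost over the algebraic closure, and a different method is needed. We imitate a Galois extension of $\cc$, with group $G$, by twisting $G$-varieties with a generic curve. The monodromy of the curve forces the classes of cycles to behave as Galois invariant ones. We then degenerate a hypersurface to the union of a projective bundle and a ``norm'' divisor, whose components are permuted by $G$. This permits us to compute the traces of all self-correspondences of the relevant part of the twisted hypersurface.

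Degenerations have been used to restrict the degrees of cycles since Koll\'ar \cite{Ko}. Fibrations degenerating to unions of conjugate components appear, for example, in \cite[\S5]{CTV}, and a very general curve is used as an auxiliary factor in \cite{BO}. The blow-up of a centre with trivial normal directions is borrowed from \cite{INM}.

\section{The local category at the isotropic point}

Fields have characteristic zero, $p$ is a prime, and $\Ch=\CH/p$. Motives are covariant and have $\ff_p$-coefficients. We write $\one$ for the unit motive and $M\{r\}$ for $M(r)[2r]$. A morphism $f:M\to N$ of Chow motives is \emph{numerically trivial} if $\tr(xf)=0$ for all $x:N\to M$. For a cycle $\one\{r\}\to M(X)$, this is numerical triviality modulo $p$. The property is not affected by extensions of algebraically closed fields, or by purely transcendental extensions.

The isotropic category $\DM(\wt k/\wt k)$ is the quotient of $\DM(\wt k)$ by the localising tensor ideal generated by anisotropic varieties \cite[Definition 2.4, Remark 2.8]{Iso}. These may be taken smooth and projective. We use the following facts from \cite[Theorem 4.12 and \S5]{INM}. The category $\DM_{gm}(\wt k/\wt k)$ has a bounded weight structure, whose heart is the semisimple category of numerical motives. The kernel $\fa$ of $\psi$ is a prime ideal.

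\begin{definition}
A morphism $f:M\to N$ of Chow motives is \emph{virtually anisotropic} if it is a composition $M\xrightarrow{v}M_1\to N$, where $M_1$ is a Chow motive and $ev=v$ for some numerically trivial endomorphism $e$ of $M_1$.
\end{definition}

A cycle coming from an anisotropic variety $Y$ is of this form, with $M_1=M(Y)$ and $e=1$. In general, such an $f$ is numerically trivial and factors through $\op{Cone}(1-e)[-1]$. This object lies in $\fa$, since $\psi(e)=0$. Virtually anisotropic morphisms form a tensor ideal of the category of Chow motives.

\begin{theorem}\label{main}
Let $k$ be algebraically closed and of infinite transcendence degree over $\mathbb Q$. Then:
\begin{itemize}
\item[$(1)$] A morphism of Chow motives over $k$ is numerically trivial if and only if it is virtually anisotropic.
\item[$(2)$] A morphism in $\DM_{gm}(k)$ is killed by $\psi$ if and only if it factors through an object of $\fa$.
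\end{itemize}
\end{theorem}

\begin{corollary}\label{local}
Let $k$ be as above, and let $\mathcal K=\DM_{gm}(k)/\fa$. Then:
\begin{itemize}
\item[$(1)$] The functor $\mathcal K\to\DM_{gm}(\wt k/\wt k)$ is faithful.
\item[$(2)$] For smooth projective $X$, we have $\Hom_{\mathcal K}(M(X),\one\{r\})=\Ch^r_{Num}(X)$. The idempotent completion of $\mathcal K$ has a bounded weight structure whose heart is the category of numerical motives over $k$.
\item[$(3)$] Every prime ideal of $\DM_{gm}(k)$ containing $\fa$ is the pre-image of a prime ideal of $\DM_{gm}(\wt k/\wt k)$.
\end{itemize}
\end{corollary}

\begin{proof}
A morphism of $\mathcal K$ is a fraction $s^{-1}f$, so (1) restates Theorem~\ref{main}(2). Let $M,N$ be Chow motives over $k$. Then $\Hom(M,N)$ surjects onto the group $\Hom(\psi M,\psi N)$ of numerical morphisms, and $\Hom(\psi M,\psi N[i])=0$ for $i>0$. By (1), the groups $\Hom_{\mathcal K}(M,N[i])$ are the same for $i\geq 0$. The weight structure is now given by \cite[Theorem 4.3.2]{Bon}. Finally, a faithful tensor triangulated functor from a rigid category is surjective on spectra \cite[Theorem 1.3]{Bal18}.
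\end{proof}

\begin{corollary}
Let $k$ be as above.
\begin{itemize}
\item[$(1)$] An additive functor on Chow motives which makes all numerically trivial endomorphisms nilpotent factors through numerical motives.
\item[$(2)$] In the category of motives modulo homological equivalence (with $\ff_p$-coefficients), every numerically trivial morphism factors through a numerically trivial object.
\end{itemize}
\end{corollary}

\begin{proof}
We have $v=e^nv$ for all $n$, which gives (1). In (2), the endomorphism rings are finite, so some power of $e$ is idempotent. Take its image.
\end{proof}

\begin{remark}
The isotropic category is expected to have finite Hom groups and a one-point spectrum \cite[\S1]{IN}. By Corollary~\ref{local}, either property would pass to $\mathcal K$; we do not prove them here. We also do not know whether $\mathcal K\to\DM_{gm}(\wt k/\wt k)$ is full, or whether Theorem~\ref{main} holds for $\ov{\mathbb Q}$.
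\end{remark}

\section{The plan of the proof}\label{plan}

We may assume that our numerically trivial class $u$ is the class of a smooth subvariety $a:Z\to X$. We want to factor it through a variety whose numerical motive is known.

Suppose, for a moment, that the ground field has a Galois extension whose group $G$ is a large $p$-group. Let $D$ be the exceptional divisor of the blow-up of $X\times\pp^N$ in $Z\times\{o\}$. Adding to $D$ the norm of a general ample divisor, we get a divisor which can be deformed to a smooth hypersurface $Y$. The norm divisor contributes nothing to degrees modulo $p$. So the trace of a correspondence on $Y$ is the trace of its specialisation to $D$.

It remains to restrict these specialisations. We multiply everything by a surface $B$, chosen so that the relevant part of the motive becomes a sum of $p$ copies of $M(Z)$. We also make $Y$ contain $p+1$ additional subvarieties, defined over different intermediate fields. These force the specialisation to preserve $p+1$ lines in general position in $\ff_p^p$, modulo maps factoring through $a$. So, modulo such maps, it is a scalar $p\times p$ matrix, and its trace vanishes. It follows that the relevant projector on $Y$ is numerically equivalent to an explicit correspondence which kills $[Z]$. Their difference is the required $e$.

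The Galois extension is replaced by a generic curve in Section~\ref{twist}. The hypersurface is built in Section~\ref{constr}, and part (1) of the Theorem is proved in Section~\ref{proof}. Part (2) is deduced from it in Section~\ref{mixed}, by a second use of the same construction.

The given data will be defined over an algebraically closed subfield $k_0\subset k$ of finite transcendence degree. Our constructions take place over an algebraically closed extension $K$ of $k_0$ of finite transcendence degree. Such a field embeds both into $k$ (over $k_0$) and into $\cc$, and numerical triviality can be tested over any of the three. So we will regard $k_0$ and $K$ as subfields of $\cc$.

\section{Twisting by a generic curve}\label{twist}

Let $\ell=2$ if $p$ is odd, and $\ell=3$ if $p=2$. Put $\Gamma=\zz/\ell$ and $\Lambda=\zz_{(p)}[\mu_\ell]\subset\cc$. Then $\Lambda/p$ is a field. A character $\chi$ of $\Gamma$ gives an idempotent $\pi_\chi\in\Lambda[\Gamma]$. Let $\pi^-=\sum_{\chi\neq1}\pi_\chi\in\zz_{(p)}[\Gamma]$. If $\Gamma$ acts on $V$, the image of $\pi^-$ in $M(V)$ is denoted $M(V)^-$.

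Fix a power $q$ of $p$ and an elliptic curve $E$ over $k_0$. The group $G=E[q]\cong(\zz/q)^2$ acts on $E$ by translations. Put $E_0=E/G$.

Divide the torus $E_0(\cc)$ into $2p\times 2p$ squares, and give the vertices alternating signs. In $\ell$ of the squares, insert a new positive vertex and join it to the two negative corners. We get a cell decomposition whose faces are embedded quadrilaterals, and whose edges join vertices of opposite signs. The set $\Sigma$ of vertices has
$$
m=4p^2+\ell
$$
elements, a number prime to $p$. After an isotopy, we may assume that $\Sigma$ is a generic point of $E_0^m$ over $k_0$.

The sum of the signs is $\ell$. So there is a $\Gamma$-cover $C\to E_0$ branched at $\Sigma$, with local monodromies $\pm1\in\Gamma$ given by the signs. Put
$$
T=C\times_{E_0}E.
$$
The group $G\times\Gamma$ acts on $T$, and $G$ acts freely. The curve $T$ is a generic member of a family of such covers. The base $\mathcal H$ of the family is a finite \'etale cover of an open subset of $E_0^m$, defined over $k_0$.

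Fix $\chi\neq1$ and put $P=\pi_\chi H^1(T,\cc)$. Then $P=\bigoplus_\omega P_\omega$, where $\omega$ runs over the characters of $G$. Each $P_\omega$ is the first cohomology of a rank one local system on $E_0\smallsetminus\Sigma$. These local systems are pairwise non-isomorphic and have non-trivial monodromy at all points of $\Sigma$. Hence $\dim P_\omega=m$, and $P$ is a free $\cc[G]$-module of rank $m$.

\begin{lemma}\label{monodromy}
An endomorphism of $P$ commuting with a subgroup of finite index of $\pi_1(\mathcal H(\cc))$ belongs to $\cc[G]$.
\end{lemma}

\begin{proof}
By Poincar\'e duality, $P_\omega$ is the first locally finite homology of our local system $\cL_\omega$ on $E_0\smallsetminus\Sigma$. So it is the cokernel of the cellular boundary map
$$
\partial:\bigoplus_{\text{faces }f}\cL_\omega(f)\to\bigoplus_{\text{edges }\gamma}\cL_\omega(\gamma).
$$
If $\partial c$ is supported on the boundary of a face $f$, then $c$ is supported on $f$. Indeed, $c$ defines a flat section on the complement of $\ov f\cup\Sigma$. This set is connected and contains a small loop around a vertex, so the section is zero. In particular, each $\cL_\omega(\gamma)$ maps onto a line of $P_\omega$.

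Let $\delta$ be the boundary of a small disc containing an edge $\gamma$. The ends of $\gamma$ have opposite signs, so $T\to E_0$ is trivial over $\delta$. The Dehn twist along $\delta$ lifts to the product of the twists along its pre-images. By the Picard--Lefschetz formula, this lift acts on $P_\omega$ as $1+N_\gamma$, where $N_\gamma^2=0$ and the image of $N_\gamma$ is spanned by the class of $\delta$. This class is $1-\chi(\pm1)$ times the class of $\gamma$. So the image of $N_\gamma$ is the line $\cL_\omega(\gamma)$. The twist is a pure braid, and the image of $\pi_1(\mathcal H(\cc))$ has finite index in the pure braid group of $E_0$. Hence a positive power of $1+N_\gamma$ comes from the given subgroup.

Thus each component $\varphi:P_\omega\to P_{\omega'}$ of our endomorphism commutes with all $N_\gamma$. So it is induced by linear maps $\varphi_\gamma:\cL_\omega(\gamma)\to\cL_{\omega'}(\gamma)$. These send boundaries to boundaries. By the first paragraph, there are maps $\varphi_f:\cL_\omega(f)\to\cL_{\omega'}(f)$ compatible with $\varphi_\gamma$ for all edges $\gamma$ of $f$. Together they form a morphism of local systems. It is zero for $\omega\neq\omega'$, and scalar for $\omega=\omega'$.
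\end{proof}

For a smooth projective variety $V$ over $k_0$, let $R(V)\subset H^*(V(\cc),\cc)$ be the $\Lambda$-span of the classes of subvarieties. Put $\ov R(V)=R(V)/p$. Correspondences act on these groups, and degrees and traces take values in $\Lambda$ and $\Lambda/p$ respectively. The class of a cycle on $V\times T\times T$ has a K\"unneth component in $H^*(V)\otimes\op{End}H^1(T)$, and hence a component in $H^*(V)\otimes\op{End}(P)$.

\begin{proposition}\label{coef}
Let $\xi\in\CH(V_\cc\times T\times T)\otimes\Lambda$. Its component in $H^*(V)\otimes\op{End}(P)$ has the form $\sum_{g\in G}\xi_g\otimes g$, and the coefficient $\xi_1$ of the identity belongs to $R(V)$. If $\xi$ is supported over a closed subset $S\subset V$ defined over $k_0$, then $\xi_1$ is the class of a $\Lambda$-cycle on $S$.
\end{proposition}

\begin{proof}
As $T$ is generic, $\xi$ spreads out over a variety dominating $\mathcal H$. So its class is invariant under a subgroup of finite index of $\pi_1(\mathcal H(\cc))$, which acts trivially on $H^*(V)$. Lemma~\ref{monodromy} gives the first claim.

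Let $J$ be the Jacobian of $T$. Apply the normalised Poincar\'e divisor on $T\times J$ to both factors $T$. We get a cycle $\xi'$ on $V\times J\times J$ having the same component in $H^*(V)\otimes H^1\otimes H^1$.

Now degenerate $T$. If $\ell=2$, let three points of $\Sigma$ collide with distinct velocities. If $\ell=3$, do the same with two positive points. The sum of their signs is non-zero in $\Gamma$. So the stable limit of $T$ is a smooth curve with $|G|$ elliptic tails, each attached at one point. The tails are preserved by $\Gamma$, with rational quotients, and are permuted freely by $G$. The limit is of compact type, so $J$ specialises to an abelian variety $J_0$. The cycle $\xi'$ specialises to a cycle on $V\times J_0\times J_0$ with the same cohomology class \cite[\S20.3]{Fu}.

Let $T_1\subset J_0$ be one of the tails, and let $\theta$ be the projector of $P$ onto $\pi_\chi H^1(T_1)$. Restrict the specialised cycle to $V\times T_1\times T_1$, compose it with $\pi_\chi$, intersect with the diagonal of $T_1$, and push forward to $V$. The resulting $\Lambda$-cycle has class
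$$
\pm\sum_g\tr(\theta g\,|\,P)\,\xi_g=\pm\op{rk}(\theta)\,\xi_1 .
$$
The rank of $\theta$ is $2$ for $\ell=2$ and $1$ for $\ell=3$, so it is a unit of $\Lambda$. All the operations used preserve the property of being supported over $S$.
\end{proof}

We write $\cf(\xi)=\xi_1$. The map $\cf$ commutes with the action of correspondences on $V$. If $G$ acts on $V$, we let it act diagonally on $V\times T\times T$. Then $\cf(g^*\xi)=g^*\cf(\xi)$, because $G$ is commutative.

For a projective $G$-variety $V$ over $\cc$, define the \emph{twist}
$$
V_T=(V\times T)/G.
$$
It is smooth if $V$ is, and $\Gamma$ acts on it through $T$. A correspondence $x$ from $V_T$ to $V'_T$ pulls back to a cycle $\hat x$ on $V\times V'\times T\times T$.

\begin{proposition}\label{trace}
Let $V$ be smooth, and let $x$ be a self-correspondence of degree zero of $V_T$, with $\Lambda$-coefficients, such that $x=\pi_\chi x\pi_\chi$. Then
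$$
\tr(x)=-m\cdot\cf(\pr_*\Delta_V^*\hat x),
$$
where $\pr$ is the projection to $T\times T$. If the $G$-variety $V$ is defined over $k_0$, this equals $-m\cdot\tr(\cf(\hat x))$.
\end{proposition}

\begin{proof}
The class of $\eta=\pr_*\Delta_V^*\hat x$ lies in $\op{End}(P)$, so it equals $\sum_g\eta_g\,g$. The map $V\times T\to V_T$ is \'etale of degree $|G|$. Hence
$$
|G|\tr(x)=\deg(\eta\cdot\Delta_T)=-\sum_g\eta_g\tr(g\,|\,P)=-m|G|\eta_1.\qedhere
$$
\end{proof}

The next statement replaces the fact that norms have degree divisible by $p$. For a closed subset $S_1$ of a $G$-variety $V$ and a subgroup $H\subset G$, put
$$
S_H=\{y\in V\mid Hgy\subset S_1\text{ for some }g\in G\}.
$$

\begin{lemma}\label{norm}
Let $V$ be a smooth projective $G$-variety over $k_0$, with $G$ acting trivially on its cohomology, and let $S_1\subset V$ be closed. Let $\xi$ be an $H$-invariant $\Lambda$-cycle on $V\times T\times T$, supported over $GS_1$. Then $\cf(\xi)\in\ov R(V)$ is the class of a cycle on $S_H$. In particular, it is zero if $S_H$ is empty.
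\end{lemma}

\begin{proof}
To a component of $\xi$ assign the set of those $g\in G$ which move its image in $V$ into $S_1$. This set is non-empty. Collecting the components with the same set $I$, we get $\xi=\sum_I\xi_I$. The group $H$ permutes the $\xi_I$, acting on the sets $I$ by translation, and $\cf(\xi_I)$ is constant along the orbits. So an orbit with more than one element contributes an element of $pR(V)$. If $I$ is fixed by $H$, it contains a coset of $H$, and $\xi_I$ is supported over $S_H$. Apply Proposition~\ref{coef}.
\end{proof}

The lemma extends to cycles supported over a union $GS_1\cup GS_1'$: treat separately the components lying over $GS_1$ and the remaining ones.

Finally, put $Q=E_T$. Let $\varpi:T\to E$ be the projection. The map $(x,\tau)\mapsto(x-\varpi(\tau),G\tau)$ identifies $Q$ with $E\times C$. So $M(C)^-$ is a direct summand of $M(Q)^-$. A generator of $\Gamma$ has $m$ fixed points on $C$, and $E_0$ has Euler characteristic zero. Hence this generator has trace $m\neq0$ on $M(C)^-$. It follows that
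\begin{equation}\label{cancel}
\one\ \text{ is a direct summand of }\ M(Q)^-\otimes(M(Q)^-)^\vee .
\end{equation}
So a morphism $f$ lies in a given tensor ideal as soon as $f\otimes\op{id}_{M(Q)^-}$ does.

\section{The degenerating hypersurface}\label{constr}

Let $X$ be a smooth connected projective variety over $k_0$, and let $a:Z\to X$ be a smooth closed subscheme of pure dimension $r$, possibly disconnected. Fix $N>\dim X+11$ and a point $o\in\pp^N$. Let $A$ be the blow-up of $X\times\pp^N$ in $Z\times\{o\}$. Denote by $j:D\to A$ the exceptional divisor, and by $\pi:D\to Z$ and $\pr_X:A\to X$ the projections.

Choose $\pp^4\subset\pp^N$ containing $o$, and $\Pi=\pp^3\subset\pp^4$ not containing $o$. For $v\in\Pi$, let $l_v$ be the line joining $o$ to $v$. The proper transform of $Z\times l_v$ in $A$ is isomorphic to $Z\times l_v$. It meets $D$ in the image of a section $\alpha_v:Z\to D$ of $\pi$. Let $A_v$ be the union of this proper transform and $X\times\{v\}$. The subsets $A_v$ are pairwise disjoint.

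Let $\Gamma$ act faithfully on $\pp^2$, and let $B$ be the blow-up of $\pp^2$ in $p$ free orbits. Choose an exceptional curve over each orbit, and call their classes $\lambda_1,\ldots,\lambda_p$. Put $\lambda_0=\lambda_1+\cdots+\lambda_p$. For $0\leq n\leq p$, choose a smooth connected curve $C_n\subset B$ with class $\lambda_n$ in $\Ch^1(B)$. The motive $M(B)^-$ is a non-zero sum of copies of $\one\{1\}$. To distinguish the actions of $\Gamma$ on $B$ and on $T$, we write $\pi_B^-$ and $\pi_T^-$.

Put
$$
W=A\times B\times E,\qquad \cD=D\times B\times E.
$$
Here $\Gamma$ acts through $B$, and $G$ through $E$. The action of $G$ is free, and is trivial on cohomology. We take $q>p+\dim W$.

Choose cyclic subgroups $H_0,\ldots,H_p\subset G$ of order $q$ with pairwise trivial intersections. Choose maps $\varphi_n:E\to E/H_n\hookrightarrow\Pi$ with pairwise disjoint images, such that $\mathcal O(1)$ restricts to a $p$-th power on $E/H_n$. Fix $v_0\in\Pi$ outside these images, and put $\alpha=\alpha_{v_0}$. Consider the closed subsets
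$$
L_n=\{(y,c,x)\in W\mid y\in A_{\varphi_n(x)},\ c\in\Gamma C_n\}.
$$
They are pairwise disjoint. Each $L_n$ is stable under $H_n\times\Gamma$, and $gL_n\cap L_n=\emptyset$ for $g\notin H_n$.

\begin{lemma}\label{equations}
There exist a line bundle $\mathcal M$ on $W/(G\times\Gamma)$, a $\Gamma$-invariant section $F$ of $\mathcal M$ on $W$, and a $(G\times\Gamma)$-invariant section $\Phi$ of $\mathcal M^{|G|}(\cD)$ on $W$, all defined over $k_0$, such that:
\begin{itemize}
\item[$(a)$] for every $n$, the section $F$ vanishes on the orbit $H_ny$ if and only if $y\in L_n$;
\item[$(b)$] the zero scheme of $\Phi$ is smooth, and contains the proper transform $W_0$ of $X\times\pp^4\times B\times E$.
\end{itemize}
\end{lemma}

\begin{proof}
Take for $\mathcal M$ a high power of an ample bundle. The $\Gamma$-invariant sections vanishing on $L=\bigcup L_n$ then take arbitrary values at any $q$ distinct points of $(W\smallsetminus L)/\Gamma$. If $y\notin L_n$, the orbit $H_ny$ misses $L_n$ and has at most one point in each of the other $L_{n'}$. So vanishing on it imposes at least $q-p>\dim W$ independent conditions. Hence a general $F$ vanishing on $L$ satisfies $(a)$.

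The subvariety $W_0$ is cut out transversally by the equations $y_1,\ldots,y_{N-4}$ of the proper transforms of $N-4$ hyperplanes through $\pp^4$. Put $\Phi=\sum y_\nu\Phi_\nu$, where the $\Phi_\nu$ are general invariant sections of the appropriate line bundle. This bundle is generated by its invariant sections. By Bertini's theorem, $\{\Phi=0\}$ is smooth outside $W_0$. Along $W_0$ we have $d\Phi=\sum\Phi_\nu\,dy_\nu$. This vanishes nowhere, since $N-4>\dim W_0$.
\end{proof}

Put $S_1=\{F=0\}$ and $\cD^\circ=\cD\smallsetminus GS_1$. By $(a)$, in the notation of Lemma~\ref{norm},
\begin{equation}\label{strata}
S_{H_n}=GL_n,\qquad S_G=\emptyset .
\end{equation}
Let $s$ be the equation of $\cD$. Let $k_1$ be the algebraic closure of $k_0(\Sigma)$, let $t$ be transcendental over $k_1$, and let $K$ be the algebraic closure of $k_1(t)$. Our hypersurface $i:Y\to W_K$ is given by
\begin{equation}\label{pencil}
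s\cdot\prod_{g\in G}g^*F+t\,\Phi=0 .
\end{equation}
It is stable under $G\times\Gamma$. It is smooth, being the generic member of a pencil with a smooth member. It contains all $L_n$, and all $\alpha_v(Z)\times B\times E$ for $v\in\Pi$. The member $t=0$ has support $\cD\cup GS_1$, and the family is smooth along $\cD^\circ$.

For a $G$-scheme $V$ and a subgroup $H\subset G$, put
$$
\cC_H(V)=\CH\big((V\times T\times T)/H\big)\otimes\Lambda .
$$
Its elements are represented by $H$-invariant cycles on $V\times T\times T$. These groups have the usual push-forwards, pull-backs and localisation sequences. A cycle over $K$ is defined over a finite extension of $k_1(t)$. So, having fixed a place of $K$ over $t=0$, we have specialisation maps \cite[\S20.3]{Fu}. They commute with proper push-forward, with restriction to open subsets, and with pull-back along morphisms of smooth families. On a constant family they preserve the cohomology class.

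Let $\xi\in\cC_G(Y\times Y)$. Specialise it, restrict to $\cD^\circ\times\cD^\circ$, and extend the result to an element $\xi_0\in\cC_G(\cD\times\cD)$. Define
$$
\res(\xi)=\cf(\xi_0)\in\ov R(\cD\times\cD).
$$
By \eqref{strata} and Lemma~\ref{norm}, this does not depend on the extension. The map $\res$ commutes with the action of $\Gamma$ on either factor $Y$, and with the interchange of these factors. Below we use the letters $a,j,\alpha,\pi$ also for the products of these maps with identity maps.

\begin{proposition}\label{residue}
Suppose that $\xi$ has dimension $\dim Y+1$, so that $\res(\xi)$ is a correspondence of degree zero. Then, modulo $p$:
\begin{itemize}
\item[$(1)$] $\cf(\pr_*\Delta_Y^*\xi)=\tr(\res(\xi))$;
\item[$(2)$] $\cf((i\times i)_*\xi)=j_*\circ\res(\xi)\circ j^*$.
\end{itemize}
\end{proposition}

\begin{proof}
The specialisation of $\Delta_Y^*\xi$ agrees with $\Delta_\cD^*\xi_0$ over $\cD^\circ$, since the family is smooth there. So their images in $\cC_G(W)$ differ by an invariant cycle supported over $GS_1$. By Lemma~\ref{norm}, they have the same coefficient in $\ov R(W)$. Taking degrees gives (1).

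Similarly, the images in $\cC_G(W\times W)$ of $\xi_0$ and of the specialisation of $\xi$ differ by an invariant cycle supported over $(GS_1\times W)\cup(W\times GS_1)$. This gives (2).
\end{proof}

The subsets $L_n$ were put into $Y$ for the sake of the following result.

\begin{proposition}\label{scalar}
Let $\xi$ be as above. Let $\kappa$ be an endomorphism of $M(Z)$ such that $a_*\kappa$ is numerically trivial, and put $\Theta=\alpha_*\kappa\pi_*\otimes\pi_B^-\otimes\op{id}_E$. Then
$$
\tr(\res(\xi)\circ\Theta)=\tr(\res(\xi)\circ\Theta^t)=0 .
$$
\end{proposition}

\begin{proof}
The second equality follows from the first by interchanging the two factors $Y$. Put $f=\pi_*\circ\res(\xi)\circ\alpha_*$. It is a self-correspondence of $Z\times B\times E$.

Fix $n$, and let $C'$ be a $\Gamma$-translate of $C_n$. Consider three $H_n$-equivariant maps from $V=Z\times C'\times E$ to $Y$:
$$
\mu_1(z,c,x)=(\alpha(z),c,x),\quad
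\mu_2(z,c,x)=(\alpha_{\varphi_n(x)}(z),c,x),\quad
\mu_3(z,c,x)=((a(z),\varphi_n(x)),c,x).
$$
They induce the same map $\cC_{H_n}(Y\times Y)/p\to\cC_{H_n}(V\times Y)/p$. For $\mu_2$ and $\mu_3$, this is because the lines $l_{\varphi_n(x)}$ give a map $V\times\pp^1\to L_n\subset Y$ joining them. The maps $\mu_1$ and $\mu_2$ factor through $V\times\Pi\to Y$, by two sections of $V\times\Pi\to V$. Both sections pull the hyperplane class back to zero in $\Ch^1(V/H_n)$. So the projective bundle theorem shows that they induce the same map.

Now $\mu_3=\iota\circ a$, where $\iota:X\times C'\times E\to Y$ is given by the same formula. Let $\eta\in\cC_{H_n}(X\times C'\times E\times\cD)$ extend the specialisation of $\iota^*\xi$ from $\cD^\circ$. Then $\mu_1^*\xi_0-a^*\eta$ vanishes modulo $p$ over $\mu_1^{-1}(\cD^\circ)\times\cD^\circ$. Apply Lemma~\ref{norm} for the group $H_n$. By the choice of $v_0$, the image of $\mu_1$ misses $GL_n$. So \eqref{strata} shows that the class
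$$
\mu_1^*\res(\xi)-a^*\cf(\eta)\in\ov R(V\times\cD)
$$
is represented by a cycle on $V\times(\cD\cap GL_n)$. Push this forward along $\pi$. We find that the restriction of $f$ to $Z\times C'\times E$ is the sum of a correspondence factoring through $a$ and a correspondence with values in $Z\times\Gamma C_n\times E$.

Let $\mathcal E\subset\ov R((Z\times E)^2)$ be the ring of self-correspondences of degree zero of $Z\times E$. Let $I\subset\mathcal E$ be the left ideal of compositions $y\circ a_*$, where $y$ is a correspondence from $X\times E$ to $Z\times E$. Fix a character $\chi'\neq1$ of $\Gamma$, and let $U$ be the $\chi'$-part of $\op{Pic}(B)\otimes\Lambda/p$. Write $\ov\lambda_n$ for the component of $\lambda_n$ in $U$. Then $\ov\lambda_1,\ldots,\ov\lambda_p$ is a basis of $U$, with sum $\ov\lambda_0$. The diagonal block of $f$ on the $\chi'$-part of $M(B)$ is a matrix $f'\in\op{End}(U)\otimes\mathcal E$.

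Let $\nu$ be a linear form on $U$ vanishing on $\ov\lambda_n$, extended by zero to the other isotypic components. It is a morphism $M(B)\to\one\{1\}$, with $\Lambda/p$-coefficients, of degree zero on every translate of $C_n$. So it kills, in $\ov R$, the correspondences with values in $Z\times\Gamma C_n\times E$. The vector $\ov\lambda_n$ is a linear combination of the classes of these translates. Hence
$$
\nu(f'\ov\lambda_n)\in I .
$$
For $n\geq1$, this says that the off-diagonal entries of $f'$ lie in $I$. For $n=0$, it then says that all the diagonal entries are congruent modulo $I$. There are $p$ of them, so their sum lies in $I$. But $\tr(y\circ a_*\kappa)=0$ for all $y$, since $a_*\kappa\otimes\op{id}_E$ is numerically trivial. Thus $\tr(f'\circ\kappa)=0$. The sum of these traces over all $\chi'\neq1$ is $\tr(\res(\xi)\circ\Theta)$.
\end{proof}

\section{Proof of the Theorem for Chow motives}\label{proof}

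We prove part (1) of Theorem~\ref{main}. By duality, it is enough to consider a numerically trivial class $u\in\Ch_r(X)$, with $X$ smooth, projective and connected.

Write $u$ as the push-forward of $[Z]$, where $Z$ is a disjoint union of smooth projective $r$-dimensional varieties. Embed $Z$ in a projective space $\pp$ by the $p$-th power of a very ample line bundle. The class of $Z$ in $\Ch_r(X\times\pp)$ is then $u\times[pt]$. It is numerically trivial and pushes forward to $u$. So we may assume that $u=a_*[Z]$ for a closed embedding $a:Z\to X$.

Since numerical motives are semisimple, there is a morphism $b:M(X)\to M(Z)$ such that $a_*-a_*ba_*$ is numerically trivial. Put $\kappa=1-ba_*$. The class $b(u)\in\Ch_r(Z)$ is numerically trivial and of top dimension. Every component of $Z$ has a rational point, so
\begin{equation}\label{bu}
b(u)=0 .
\end{equation}
We choose $k_0$ so that these data are defined over it, and use the notation of Section~\ref{constr}.

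\begin{lemma}\label{w}
There is a morphism $w:M(A)\to M(A)\{-1\}$ such that
$$
1-j^*wj_*=\alpha_*\kappa\pi_*+(\alpha_*\kappa\pi_*)^t\qquad\text{and}\qquad wj_*\alpha_*[Z]=0 .
$$
\end{lemma}

\begin{proof}
Let $c$ be the relative dimension of the projective bundle $\pi$, and put $\zeta=c_1(\mathcal O(1))$. Then $j^*j_*=-\zeta$. The motive $M(D)$ is the direct sum of the images of $\zeta^\nu\pi^*$, for $0\leq\nu\leq c$. The bundle $\mathcal O(1)$ is trivial along $\alpha$, so $\alpha^*\zeta=0$. Hence $1-\pi^*\alpha^*$ is the projector onto the summands with $\nu\geq1$, and it factors through $\zeta$. So there is a morphism $\sigma:M(D)\to M(A)\{-1\}$ with
$$
j^*\sigma=1-\pi^*\alpha^*,\qquad\text{and so}\qquad\sigma^tj_*=1-\alpha_*\pi_* .
$$
The normal bundle of $\alpha$ has a trivial summand, so $\alpha^*\alpha_*=0$. Put
$$
\vartheta=\sigma\alpha_*b(\pr_X)_*,\qquad w=\sigma\sigma^t+\vartheta+\vartheta^t .
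$$
Since $\pr_X\circ j=a\circ\pi$, we get
$$
j^*\sigma\sigma^tj_*=1-\alpha_*\pi_*-\pi^*\alpha^*,\qquad j^*\vartheta j_*=\alpha_*ba_*\pi_* .
$$
This gives the first identity. Next, $\sigma^tj_*\alpha_*=0$, and both $\sigma\sigma^t$ and $\vartheta^t$ factor through $\sigma^t$ on the right. Hence $wj_*\alpha_*=\sigma\alpha_*ba_*$. This kills $[Z]$, by \eqref{bu}.
\end{proof}

The twist of $i$ is a smooth hypersurface
$$
i_T:Y_T\to W_T=A\times B\times Q .
$$
Two commuting copies of $\Gamma$ act on it, through $B$ and through $T$. Define endomorphisms of $M(Y_T)$ by
$$
\eps=i_T^*\circ(w\otimes\op{id}_{B\times Q})\circ(i_T)_*,\qquad e=(1-\eps)\,\pi_B^-\pi_T^- .
$$
Note that $\eps$ commutes with both actions.

\begin{proposition}\label{etrivial}
The endomorphism $e$ is numerically trivial.
\end{proposition}

\begin{proof}
Let $y$ be a self-correspondence of degree zero of $Y_T$ over $K$. Then $\tr(ye)$ is the sum over $\chi\neq1$ of the traces $\tr(x(1-\eps))$, where $x=\pi_B^-\pi_\chi y\pi_\chi$ and $\pi_\chi$ acts through $T$. Fix $\chi$. The pull-back $\hat x$ comes from an element of $\cC_G(Y\times Y)$. Let $\rho$ be the image of this element under $\res$. Then $\rho=\pi_B^-\rho$.

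By Propositions~\ref{trace} and~\ref{residue}(1),
$$
\tr(x)=-m\tr(\rho).
$$
Next, $\tr(x\eps)$ is the trace of the self-correspondence $(w\otimes\op{id})\circ(i_T)_*x\,i_T^*$ of $W_T$. The pull-back of the latter is $(w\otimes\op{id})\circ(i\times i)_*\hat x$. By Propositions~\ref{trace} and~\ref{residue}(2),
$$
\tr(x\eps)=-m\tr\big((w\otimes\op{id})\,j_*\rho j^*\big)=-m\tr\big(\rho\circ(j^*wj_*\otimes\op{id})\big).
$$
By Lemma~\ref{w}, the difference of these two traces is $-m\tr(\rho\circ(\Theta+\Theta^t))$. It is zero by Proposition~\ref{scalar}.
\end{proof}

The variety $Y_T$ contains $\alpha(Z)\times B\times Q$. Put $M_0=M(B)^-\otimes M(Q)^-$, and consider the composition
$$
v:M_0\{r\}\xrightarrow{[Z]\otimes\op{id}}M(Z\times B\times Q)\to M(Y_T).
$$
By Lemma~\ref{w}, we have $\eps v=i_T^*(wj_*\alpha_*[Z]\otimes\op{id})=0$. So $ev=v$. The composition of $v$ with the projection $M(Y_T)\to M(X)\otimes M_0$ is $u\otimes\op{id}_{M_0}$. By Proposition~\ref{etrivial}, this morphism is virtually anisotropic. Since $\one\{1\}$ is a summand of $M(B)^-$, it follows from \eqref{cancel} that $u$ is virtually anisotropic. Part (1) is proved.\qed

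\section{Morphisms of geometric motives}\label{mixed}

It remains to prove the ``only if'' statement in part (2). By duality, it is enough to consider a morphism $x:\one\to M$ in $\DM_{gm}(k)$ with $\psi(x)=0$.

We use the motives $M(S)$ and the motives with compact support $M^c(S)$ of singular schemes, with their K\"unneth, homotopy invariance, Mayer--Vietoris and localisation properties \cite[\S4.1]{Vo}, as well as motives over a base \cite{CD}. If $L^\circ\to S$ is the $\mathbb G_m$-torsor of a line bundle $L$, there is a Gysin triangle
$$
M(L^\circ)\to M(S)\xrightarrow{c_1(L)}M(S)\{1\}.
$$
So $M(L^\circ)\to M(S)$ has a section whenever $L$ is a $p$-th power.

\begin{lemma}\label{support}
There exist a projective $k$-scheme $S$ and a map $S\to\pp^d$ with anisotropic generic fibre, such that $x\otimes[\pp^d]:\one\{d\}\to M\otimes M(\pp^d)$ lifts to $M\otimes M(S)$.
\end{lemma}

\begin{proof}
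We first work over $\wt k$. For a scheme $V$, let $c_V$ be the natural map from $\one$ to $\op{Cone}(M(V)\to\one)$. Then $x\otimes c_V=0$ if and only if $x$ lifts to $M\otimes M(V)$.

By compactness, $x$ factors through an object of the thick tensor ideal generated by $M(V)$, for one smooth projective anisotropic $V$. We have $c_V\otimes M(V)=0$, and the objects on which $c_V$ is tensor nilpotent form a thick tensor ideal \cite[\S2]{Bal10}. Hence $x\otimes c_V^{\otimes n}=0$ for some $n$.

Embed $V$ by the $p$-th power of a very ample line bundle. Let $\hat V$ be the affine cone, and $V^\circ=\hat V\smallsetminus 0$. As $M(V^\circ)\to M(V)$ has a section, $c_{V^\circ}$ factors through $c_V$. The cone is $\mathbb A^1$-contractible. So the Mayer--Vietoris property identifies $c_{V^\circ}^{\otimes n}$ with $c_{\hat V^n\smallsetminus0}$. Therefore $x$ lifts to $M\otimes M(\hat V^n\smallsetminus0)$, and hence to $M\otimes M(V')$, where $V'=(\hat V^n\smallsetminus0)/\mathbb G_m$. The scheme $V'$ is projective. It is anisotropic, being covered by open subsets which map to $V$.

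By continuity, $V'$ and the lift are defined over a subfield $k(\pp^d)$ of $\wt k$. Let $S_0\subset\pp^d\times\pp^{n'}$ be a projective model of $V'$, embedded so that $\mathcal O_{\pp^{n'}}(1)$ is a $p$-th power on it. Continuity and purity \cite{CD} give
$$
\Hom_{k(\pp^d)}(\one,M\otimes M(V'))=\mathop{\op{colim}}_U\Hom_k\big(\one\{d\},M\otimes M^c(S_0|_U)\big),
$$
where $U$ runs over the dense open subsets of $\pp^d$. This is natural for proper maps. So, for some $U$, the restriction of $x\otimes[\pp^d]$ to $M\otimes M^c(U)$ lifts to a morphism $y:\one\{d\}\to M\otimes M^c(S_0|_U)$.

Put $\Delta=\pp^d\smallsetminus U$. Let $S\subset\pp^d\times\pp^{n'+1}$ be the union of $S_0$ and the fibrewise projective cone over $S_0|_\Delta$. The vertices form a section $\Delta\to S|_\Delta$. Consider the inclusion $S_0|_\Delta\to S|_\Delta$ and the map $S_0|_\Delta\to\Delta\to S|_\Delta$. After pull-back to the $\mathbb G_m$-torsor of $\mathcal O(1)$, both become $\mathbb A^1$-homotopic to the inclusion of this torsor in the cone. Hence they induce the same morphism of motives.

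The boundary of $y$ lies in $M\otimes M(S_0|_\Delta)[1]$ and vanishes in $M\otimes M(\Delta)[1]$. So it vanishes in $M\otimes M(S|_\Delta)[1]$, and $y$ extends to $M\otimes M(S)$. The image of the extension differs from $x\otimes[\pp^d]$ by a morphism coming from $M\otimes M(\Delta)$. We correct it using the vertex section.
\end{proof}

Let $h$ be the hyperplane class of $\pp^d$. Composing the lift with $h^d:M(S)\to\one\{d\}$, we recover $x\{d\}$. So the Theorem follows from the next statement.

\begin{proposition}
Let $S$ be a projective $k$-scheme, and let $S\to\pp^d$ have anisotropic generic fibre. Then $h^d:M(S)\to\one\{d\}$ factors through an object of $\fa$.
\end{proposition}

\begin{proof}
The hypothesis says that $h^d$ has degree divisible by $p$ on all $d$-cycles of $S$. By specialisation, this does not depend on the algebraically closed ground field. Let $S\subset\pp^d\times\pp^n$ be defined over $k_0$. This time put
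$$
W=\pp^d\times\pp^N\times E,\qquad W_0=\pp^d\times\pp^n\times E,
$$
where $N-n>\dim W_0$, and take $q^2>\dim W$.

Argue as in Lemma~\ref{equations}. We get a section $F$ vanishing on $S\times E$, such that $S_G=S\times E$ for the zero set $S_1$ of $F$. We also get an invariant section $\Phi$, vanishing on $W_0$, with smooth zero scheme. The equation
$$
\prod_{g\in G}g^*F+t\,\Phi=0
$$
defines a smooth $G$-stable hypersurface $Y\subset W_K$ containing $S\times E$. Its twist $Y_T\subset\pp^d\times\pp^N\times Q$ contains $S\times Q$. Multiplication by $h^d$, followed by the projection, gives a morphism of Chow motives
$$
\beta:M(Y_T)^-\to M(Q)^-\{d\}.
$$

We claim that $\beta$ is numerically trivial. It is enough to show that $\tr(\beta y)=0$ for a correspondence $y:M(Q)\{d\}\to M(Y_T)$, with $\Lambda$-coefficients, such that $y=\pi_\chi y\pi_\chi$ for some $\chi\neq1$. The image of $\hat y$ in $\cC_G(E\times W)$ specialises to a cycle supported over $E\times GS_1$. By Lemma~\ref{norm}, its coefficient in $\ov R(E\times W)$ is the class of a cycle $z$ on $E\times S\times E$. Intersect $z$ with the diagonal of $E\times E$, which is a Cartier divisor, and project to $S$. We get a $d$-cycle $z'$ on $S$. Proposition~\ref{trace}, applied to $E_T=Q$, gives
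$$
\tr(\beta y)=-m\deg(h^d\cdot z')=0\quad\text{in }\Lambda/p .
$$

By part (1) of the Theorem, $\beta$ factors through an object of $\fa$. Hence so does $h^d\otimes\op{id}_{M(Q)^-}$, which is the composition of $M(S)\otimes M(Q)^-\to M(Y_T)^-$ with $\beta$. Morphisms factoring through $\fa$ form a tensor ideal, and \eqref{cancel} finishes the proof.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
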